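\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{stheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question}{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Bad}{\mathrm{Bad}}
\newcommand{\dist}{\mathrm{dist}}

\title{The h-principle is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vassiliev's h-principle applies to maps from a closed $m$-manifold to a Euclidean space that avoid an invariant semialgebraic set of jets of codimension at least $m+2$. We prove that in codimension $m+1$ no algorithm decides whether the h-principle holds, in either its homotopical or its homological form.

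We first prove this for first order relations and every $m\geq1$. In these examples the homotopy type of the space of formal solutions does not depend on the relation. We then prove it for classes of singularities invariant under all coordinate changes in source and target, for instance for maps from a $21$-manifold to $\R^{13}$.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Smale \cite{Smale} and Hirsch \cite{Hirsch} showed that immersions in positive codimension are classified by their formal data. Since then it has been a basic problem to determine which differential relations have this property. Let $V$ be a Euclidean space and let $A\subseteq J^r_0(\R^m,V)$ be a closed set which is \emph{invariant}, that is, preserved by coordinate changes in the source. For an $m$-manifold $M$, write $C^\infty(M,V)_A$ for the space of maps whose jets avoid $A$ (the \emph{solutions}). Write $\Gamma(J^r(M,V))_A$ for the space of sections of the jet bundle that avoid $A$ (the \emph{formal solutions}). The h-principle says that
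\[(j^r)_A:C^\infty(M,V)_A\longrightarrow\Gamma(J^r(M,V))_A\]
is a weak homotopy equivalence. By a theorem of Gromov \cite{Gromov} this is always true when $M$ is open.

For closed $M$ there are many sufficient conditions. They include Gromov's ampleness \cite{Gromov}, the conditions of du Plessis \cite{duPlessis} and Ando \cite{Ando} for surjectivity on $\pi_0$, and the results of Igusa \cite{Igusa} and Eliashberg--Mishachev \cite{EM} on functions with mild singularities. Vassiliev \cite{Vassiliev} found one that involves only the size of $A$: if $A$ is semialgebraic of codimension at least $m+2$, then $(j^r)_A$ is a homology isomorphism. Vok\v r\'inek \cite{Vokrinek} proved that its homotopy fibres are then acyclic. Kupers \cite{Kupers} proved that it is a weak equivalence if $A$ is in addition a \emph{singularity class}, by which we mean that it is invariant under coordinate changes in the target too.

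In codimension $m+1$ solutions are still dense, but the h-principle may go either way. It holds for immersions $M\to\R^{2m}$ and fails for Morse functions (see \cite{CL}). One would like a criterion that separates the two kinds of behaviour. We show that there is no computable one. Our main result (Theorem \ref{main} and Corollary \ref{undecidable}) is the following. Semialgebraic sets are always presented by polynomial inequalities with rational coefficients.

\begin{stheorem}
Suppose that either
\begin{itemize}
\item[(i)] $m\geq1$, $\dim V\geq7$ and $r=1$, or
\item[(ii)] $m=2d+1$, $\dim V=d+3$ and $r=4$, for some $d\geq10$.
\end{itemize}
There is an algorithm which takes a finitely presented monoid $P$ with a chosen generator $e$, and returns a closed invariant semialgebraic set $A\subseteq J^r_0(\R^m,V)$ of codimension $m+1$ such that, for every nonempty closed $m$-manifold $M$:
\begin{itemize}
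\item if $1\in PeP$, then $(j^r)_A$ is a weak homotopy equivalence;
\item if $1\notin PeP$, then $(j^r)_A$ is not injective on $\pi_0$.
\end{itemize}
In case (i) the weak homotopy type of $\Gamma(J^r(M,V))_A$ is independent of $(P,e)$. In case (ii) the set $A$ is a singularity class. In both cases, for any fixed $M$, no algorithm decides from $A$ whether the h-principle holds.
\end{stheorem}

Undecidability has been met before in the formal problems to which h-principles lead. \v Cadek, Kr\v c\'al, Matou\v sek, Vok\v r\'inek and Wagner \cite{CKMVW} proved it for the extension of continuous maps, and Manin and Weinberger \cite{MW} for the existence of immersions. In the latter result the h-principle is known to hold and the manifold varies. In case (i) of our theorem both the manifold and the formal problem are fixed, and the undecidable statement is the h-principle itself. Closer in spirit is Seidel's use of group presentations to switch the symplectic cohomology of a Stein manifold on and off \cite{Seidel}.

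The paper is arranged as follows. Section \ref{s:hyp} turns $(P,e)$ into a branched hypersurface $H\subseteq\R^k$. The relation in case (i) is transversality to $H$. The sheets of $H$ represent generators of $P$, and its branchings represent relations. In Section \ref{s:flex} a factorization $1=aeb$ is used to pull maps out of the region bounded by $H$ without creating tangencies, and this gives the h-principle. In Section \ref{s:trap} we show that, when there is no such factorization, some maps can never leave that region.

Section \ref{s:sing} places $H$ inside the moduli space of pencils of quadrics. These moduli are invariants of singular points, so we obtain a singularity class. This is the only section that uses an earlier h-principle, namely the general criterion of \cite{Kupers}. Section \ref{s:main} collects the results and gives two examples. Two facts about pencils are proved in the appendix.

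\section{Constructing the hypersurface}\label{s:hyp}

We first record the presentation of $P$ in a two-dimensional complex with ordered vertices. We then realize this complex as the nerve of a family of convex sets, and stack a lens over each of these sets in the order of the vertices. The hypersurface consists of the walls of the lenses, with a few holes in them.

\subsection{The combinatorial part}

We may assume that each relation of $P$ is either $a=1$, or $ab=c$ with $a,b,c$ three distinct generators. To achieve this, add a generator equal to $1$, generators for the initial segments of the words in the relations, and copies of generators where a letter would be repeated.

\begin{construction}\label{complex}
The vertices of the simplicial complex $K$ are ordered as follows. First comes a vertex $*$. Next come two vertices $a^-<a^+$ for each generator $a$, with one extra vertex $o$ between $e^-$ and $e^+$. Last come three vertices $\rho_0<\rho_1<\rho_2$ for each relation $\rho$ of the form $ab=c$. We number the vertices $1,\dots,n$ in this order. The complex is generated by the following simplices, and each edge $ij$ not containing $o$ gets a label $\lambda_{ij}\in P$.
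\begin{enumerate}
\item The edges $*i$ for $i\neq *,o$, labelled $1$, and the edges $a^-a^+$, labelled $a$.
\item For each relation $a=1$, the triangle $*a^-a^+$.
\item For each relation $\rho$ of the form $ab=c$, the triangle $\rho_0\rho_1\rho_2$. Its edges $\rho_0\rho_1$, $\rho_1\rho_2$, $\rho_0\rho_2$ are labelled $a,b,c$.
\item For each edge $ij$ from item 3, labelled by a generator $a$, the four triangles
\[a^-a^+j,\qquad a^-ij,\qquad *a^-i,\qquad *a^+j.\]
The edge $a^-j$ is labelled $a$, and the edges $a^-i$ and $a^+j$ are labelled $1$.
\item The triangle $e^-oe^+$.
\end{enumerate}
No edge gets two different labels, because the letters of a relation are distinct.
\end{construction}

\begin{lemma}\label{universal}
We have $\lambda_{ij}\lambda_{jl}=\lambda_{il}$ for every triangle $i<j<l$ not containing $o$. Conversely, suppose that elements $\beta_{ij}$ of a monoid $\Pi$ satisfy these equations and that all $\beta_{*i}=1$. Then $a\mapsto\beta_{a^-a^+}$ defines a homomorphism $P\to\Pi$.
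\end{lemma}

\begin{proof}
The first claim is checked on the list. For the second, the last two triangles of item 4 give $\beta_{a^-i}=\beta_{a^+j}=1$. The first two then give $\beta_{ij}=\beta_{a^-j}=\beta_{a^-a^+}$. So the triangles of items 2 and 3 give the relations of $P$.
\end{proof}

\subsection{The geometric part}

Fix $k\geq7$ and write points of $\R^k$ as $(x,z)\in\R^{k-1}\times\R$. Every $2$-complex is the nerve of convex sets in a space of fixed dimension \cite{Wegner}, and we use the following explicit version of this fact. Identify $\R^6\subseteq\R^{k-1}$ with the space of monic polynomials of degree $6$. For a simplex $\sigma$ and a vertex $i$ of $K$ put
\[p_\sigma(t)=t^{6-2|\sigma|}\prod_{j\in\sigma}(t-j)^2,\qquad C_i=\mathrm{conv}\{p_\sigma\mid i\in\sigma\},\]
where $|\sigma|$ is the number of vertices of $\sigma$.

All elements of $C_i$ vanish at $i$. The $p_\sigma$ are nonnegative, so a convex combination of them vanishes at $i$ only if every $p_\sigma$ occurring in it does. It follows that $\bigcap_{i\in\tau}C_i\neq\emptyset$ exactly when $\tau$ is a simplex. Also $p_\sigma\notin C_j$ for $j\notin\sigma$.

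\begin{construction}\label{hyp}
Choose a rational $\varepsilon>0$ such that the closed $3\varepsilon$-neighbourhoods of the $C_i$ still have nerve $K$, and such that $\dist(p_\sigma,C_j)>3\varepsilon$ for $j\notin\sigma$. Fix a piecewise polynomial $C^1$ function $\omega:[0,\infty)\to[0,1]$, defined over $\mathbb Q$, which equals $1$ on $[0,1]$ and is positive exactly on $[0,4)$. Put
\[g_i(x)=\omega\bigl(\dist(x,C_i)^2/\varepsilon^2\bigr),\qquad h_i=g_1+\dots+g_i .\]
These functions are semialgebraic and $C^1$, and $0=h_0\leq h_1\leq\dots\leq h_n\leq3$. The set $U_i=\{g_i>0\}$ is open and convex. On the open $\varepsilon$-ball $B_\sigma$ around $p_\sigma$ we have $g_i=1$ for $i\in\sigma$ and $g_i=0$ otherwise.

Let $B$ be a closed ball with all $\overline{U_i}$ in its interior. Define $H$ to be the union of the graphs of $h_0,\dots,h_n$ over $B$, with the following \emph{holes} removed:
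\[B_{\{*,i\}}\times\{1\}\quad(i\neq *,o),\qquad B_{\{o\}}\times\{1\}.\]
The set $H$ is compact and semialgebraic. It can be computed from the presentation, since the conditions on $\varepsilon$ can be tested by Tarski's algorithm.

If $h_i(x)=h_j(x)$ with $i<j$, then $x$ is a minimum of $h_j-h_i$, so $dh_i=dh_j$ at $x$. Hence the formula
\[\xi=dz-dh_i\quad\text{on the graph of }h_i\]
defines a continuous covector field along $H$. We extend it continuously to $\R^k$ so that $\xi(\partial_z)=1$ everywhere.
\end{construction}

We call the contractible open set $L_i=\{h_{i-1}(x)<z<h_i(x)\}$ the $i$-th \emph{layer}. It lies over $U_i$. Over $B_{\{*\}}$ the only layer is $L_*$, and $H$ consists of the \emph{bottom patch} $B_{\{*\}}\times\{0\}$ and the \emph{top patch} $B_{\{*\}}\times\{1\}$. We write $y_*=(p_{\{*\}},1/2)$ for the point halfway between their centres.

\begin{lemma}\label{components}
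The complement $\R^k-H$ has two components. The \emph{inside} $Y$ is contractible and contains the layers $L_i$ with $i\neq o$. The \emph{outside} $O$ is unbounded, contains $L_o$ and is homotopy equivalent to $S^{k-1}$.
\end{lemma}

\begin{proof}
Before the holes are made, the components are the layers and
\[E=\{z<0\text{ or }x\notin B\}\cup\{z>h_n(x)\text{ or }x\notin B\}.\]
The two sets in this union are contractible and their intersection is homotopy equivalent to $S^{k-2}$, so $E\simeq S^{k-1}$. Each hole joins two components along a bicollared open disc. One hole joins $L_o$ to $E$, and the others join $L_*$ once to each of the remaining layers.
\end{proof}

\begin{definition}
A smooth map $f:M\to\R^k$ is \emph{transverse to $H$} if $\xi\circ df\neq0$ at every point of $f^{-1}(H)$. These maps are the solutions for
\[A_H=\{(y,F)\in\R^k\times\mathrm{Hom}(\R^m,\R^k)\mid y\in H,\ \xi_y\circ F=0\},\]
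which is a closed invariant semialgebraic subset of $J^1_0(\R^m,\R^k)$ of codimension $m+1$.
\end{definition}

\begin{proposition}\label{formal}
The space $\Gamma(J^1(M,\R^k))_{A_H}$ is weakly equivalent to the space of sections of the fibrewise join of $S^{k-1}\sqcup\mathrm{pt}$ with the unit sphere bundle of $T^*M$. In particular its weak homotopy type does not depend on $(P,e)$.
\end{proposition}

\begin{proof}
The map $(y,F)\mapsto(y,\xi_y\circ F)$ makes the complement of $A_H$ an affine bundle over
\[\bigl((\R^k-H)\times(\R^m)^*\bigr)\cup\bigl(\R^k\times((\R^m)^*-0)\bigr).\]
The double mapping cylinder of this open cover maps by $O(m)$-equivariant weak equivalences both to the union and to the join $(\R^k-H)*S^{m-1}$. Apply Lemma \ref{components} and pass to sections of the associated bundles.
\end{proof}

The same computation applies to a round sphere in place of $H$. Formally, then, transversality to $H$ cannot be told apart from transversality to a sphere.

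\section{A flexibility theorem}\label{s:flex}

In this section we assume that $1\in PeP$. A map can be made transverse to $H$ by moving it upwards very fast, and the difficulty lies in bringing it down again. Coming down is harmless in the \emph{sky} $\{z>3\}$, which misses $H$. Our assumption will allow us to insert visits to the sky wherever we need them.

A smooth path $\gamma$ in $\R^k$ is \emph{positive} if $\xi(\gamma')>0$ whenever $\gamma$ lies on $H$. An \emph{escape} from a point $y\notin H$ is a smooth map $\Psi:[0,1]\times\R\to\R^k$ such that
\begin{itemize}
\item $\Psi(s,\tau)=y$ if $s=0$ or $|\tau|\geq1$,
\item each path $\Psi(s,-)$ is positive,
\item $\Psi(1,0)$ lies in the sky.
\end{itemize}

\begin{lemma}\label{escape}
Every point of $\R^k-H$ has an escape.
\end{lemma}

\begin{proof}
Consider positive paths with ends off $H$, up to homotopy through positive paths with fixed ends. There is no condition on a path while it is off $H$, so corners can be rounded there, and these classes form a category. We write composition from left to right. Paths missing $H$ are invertible. As $L_i$ is contractible, we may treat it as a single object.

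Let $i<j$ span an edge of $K$. Over any point of $U_i\cap U_j$ the vertical segment from $L_i$ to $L_j$ is positive. Its class $\alpha_{ij}$ does not depend on the point, because $U_i\cap U_j$ is convex. For a triangle $i<j<l$, a point of $U_i\cap U_j\cap U_l$ shows that $\alpha_{ij}\alpha_{jl}=\alpha_{il}$. The segment representing $\alpha_{*i}$ can be drawn through a hole, so $\alpha_{*i}$ is invertible.

Put $\alpha_{**}=1$. Lemma \ref{universal} applies to the elements $\beta_{ij}=\alpha_{*i}\alpha_{ij}\alpha_{*j}^{-1}$ and gives a homomorphism from $P$ to the endomorphisms of $L_*$. It sends $e$ to
\[\alpha_{*e^-}\,\alpha_{e^-o}\,\alpha_{oe^+}\,\alpha_{*e^+}^{-1},\]
which factors through $L_o$. Since $1\in PeP$, the identity of $L_*$ also factors through $L_o$. Now $L_o$ is joined to the sky inside $O$, and every point off $H$ is joined to $L_*$ or to $L_o$ by a path missing $H$. So the identity of every point $y\notin H$ factors through a point of the sky. A homotopy witnessing this is an escape from $y$.
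\end{proof}

Let $\zeta$ be a nowhere zero vector field on a manifold $X$ without boundary. For a smooth map $f:X\to\R^k$ we define the closed set of \emph{bad points}
\[\Bad(f)=\{q\in X\mid f(q)\in H,\ \xi(\zeta f(q))\leq0\}.\]

\begin{proposition}\label{positive}
If $\Bad(f)$ is compact, then $f$ can be changed on a compact subset of $X$ to a smooth map without bad points.
\end{proposition}

\begin{proof}
\emph{Step 1: general position.} Decompose $H$ into finitely many smooth submanifolds. If $f$ maps an orbit segment of $\zeta$ into $H$, it maps a shorter segment into one of them. Contact of order $\dim X$ between the image of an orbit and such a submanifold is a jet condition of codimension greater than $\dim X$. By Thom's transversality theorem we may therefore assume, after a small compactly supported perturbation, that no orbit segment in some neighbourhood of $\Bad(f)$ is mapped into $H$. In the same way we choose a function $\kappa:X\to\R$ which is not constant on any orbit segment.

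\emph{Step 2: visits to the sky.} We change $f$, without creating bad points, so that the forward orbit of every bad point meets the preimage of the sky.

Let $q$ be bad. By Step 1 its forward orbit contains a point $q'$ with $y=f(q')\notin H$ and $\zeta\kappa(q')\neq0$. Let $\Psi$ be an escape from $y$. By compactness there is $\eta>0$ such that the $\eta$-ball around $\Psi(1,0)$ lies in the sky and
\begin{equation}\label{margin}
y'\in H,\quad |y'-\Psi(s,\tau)|\leq\eta\quad\Longrightarrow\quad\xi_{y'}(\partial_\tau\Psi(s,\tau))\geq\eta .
\end{equation}
Choose $\chi:X\to[0,1]$ equal to $1$ near $q'$, with compact support on which $|f-y|<\eta$ and $\zeta\kappa$ has constant sign. For all $c$ close to $\kappa(q')$, the forward orbits of all points in a fixed neighbourhood of $q$ meet $\{\chi=1,\ \kappa=c\}$.

Cover $\Bad(f)$ by finitely many such neighbourhoods, with data $y_j,\Psi_j,\eta_j,\chi_j$. Choose the corresponding levels $c_j$ to be distinct, and put
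\[f_1=f+\sum_j\Bigl(\Psi_j\bigl(\chi_j,\ \pm(\kappa-c_j)/\delta\bigr)-y_j\Bigr),\]
where $\pm$ is the sign of $\zeta\kappa$ on the support of $\chi_j$. For small $\delta>0$ the summands have disjoint supports. On the support of the $j$-th one, $f_1$ is within $\eta_j$ of the value of $\Psi_j$, and
\[\zeta f_1=\delta^{-1}|\zeta\kappa|\,\partial_\tau\Psi_j+O(1)\qquad\text{as }\delta\to0 .\]
By (\ref{margin}) this support contains no bad points of $f_1$ once $\delta$ is small. So $\Bad(f_1)\subseteq\Bad(f)$. Moreover the sets $\{\chi_j=1,\ \kappa=c_j\}$ lie in the open set $\Omega=\{z\circ f_1>3\}$, as required.

\emph{Step 3: moving upwards.} Join a bad point of $f_1$ to $\Omega$ by an embedded forward orbit segment. Take a flow box around the segment, with time coordinate $\tau\geq0$. A product of a function of $\tau$ and a transverse bump function gives a function $\psi\geq0$ with compact support in the box, which is positive at the bad point and satisfies $\zeta\psi\geq0$ outside $\Omega$.

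Choose finitely many such functions $\psi_j$, with time coordinates $\tau_j$, and $\delta_1>0$ so that $W=\{\sum\psi_j>\delta_1\}$ contains $\Bad(f_1)$. For $C>0$ put
\[\varphi=\sum_j\psi_j\exp(C\tau_j),\qquad f_2=f_1+\varphi\,\partial_z .\]
Then $\varphi\geq\sum\psi_j$, and $\zeta\varphi\geq C\varphi$ outside $\Omega$. The support $X_0$ of $\varphi$ is compact and independent of $C$. The compact set $X_0-W$ contains no bad points of $f_1$. Hence there is $\delta_2\in(0,\delta_1)$ such that $\xi_y(\zeta f_1(q))>0$ whenever $q\in X_0-W$, $y\in H$ and $|y-f_1(q)|\leq\delta_2$.

Suppose that $q\in X_0$ and $y=f_2(q)\in H$. Then $q\notin\Omega$, so
\[\xi_y(\zeta f_2(q))\geq\xi_y(\zeta f_1(q))+C\varphi(q).\]
If $\varphi(q)\leq\delta_2$, then $q\notin W$ and the first term is positive. If $\varphi(q)>\delta_2$, the sum is positive for large $C$, since the first term is bounded independently of $C$. Outside $X_0$ the map has not changed and has no bad points. Thus $\Bad(f_2)=\emptyset$.
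\end{proof}

\begin{theorem}\label{flex1}
If $1\in PeP$, then $(j^1)_{A_H}$ is a weak homotopy equivalence for every closed $M$.
\end{theorem}

\begin{proof}
We have to deform a family of formal solutions $(f,F)$, parametrized by a disc $D^l$ and consisting of genuine solutions over $\partial D^l$, into a family of genuine solutions, relative to $\partial D^l$. We may assume that the family is smooth, and genuine near $\partial D^l$. Regard $f$ as a map on $M\times\mathrm{int}\,D^l$.

The covector $\xi\circ F$ is nonzero along the closed set $f^{-1}(H)$. A partition of unity therefore gives a vector field $\zeta$, tangent to the $M$-direction, with $\xi(F\zeta)>0$ on $f^{-1}(H)$. Let $X$ be the open set where $\zeta\neq0$. It contains $f^{-1}(H)$. There are no bad points where the family is genuine, so $\Bad(f|_X)$ is compact. Proposition \ref{positive} gives a map $f'$ without bad points that agrees with $f$ outside a compact subset of $X$. It is a family of solutions.

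Put $f_s=(1-s)f+sf'$. Then $f_s^{-1}(H)\subseteq X$ for all $s$. Consider the condition $\xi(F_s\zeta)>0$ along $f_s^{-1}(H)$ on a formal derivative $F_s$. It is open, convex and can be satisfied locally. It holds for $F$ at $s=0$, for $df'$ at $s=1$, and for $df$ near $\partial D^l$, where $d$ is taken along $M$. A partition of unity gives $F_s$ with these boundary values, and $(f_s,F_s)$ is the required deformation.
\end{proof}

\section{Trapped maps}\label{s:trap}

In this section we assume that $1\notin PeP$. Collapsing the ideal $PeP$ to a point gives a monoid $\bar P$ with an absorbing element $0\neq1$, in which $e=0$. We use the sheaf of sets on $\R^k$ with stalk $\bar P$ over $Y$ and stalk $\{0\}$ over $O$, in which crossing a wall upwards multiplies by its label. The invariance result below is a set-valued form of the non-characteristic deformation lemma of Kashiwara and Schapira \cite{KS}. We give the definitions and proofs directly.

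The \emph{index} $\nu(y)$ of a point $y=(x,z)$ is the number of $i\in\{0,\dots,n\}$ with $h_i(x)<z$. Thus $\nu=i$ on $L_i$. In a small neighbourhood of $y$ we have $\nu\geq\nu(y)$, and the values of $\nu$ other than $0$ and $n+1$ span a simplex of $K$. Call the indices $0$, $o$ and $n+1$ \emph{outer}. We regard the labels as elements of $\bar P$, put $\lambda_{ij}=0$ if $i$ or $j$ is outer, and put $\lambda_{ii}=1$ for the other $i$. Then
\begin{equation}\label{cocycle}
\lambda_{ij}\lambda_{jl}=\lambda_{il}
\end{equation}
whenever $i\leq j\leq l$ all occur in such a neighbourhood. This follows from Lemma \ref{universal} if none of them is outer, and both sides are $0$ if $i$ or $l$ is outer. The only other case is the triangle $e^-oe^+$, where the equation says that $e=0$.

\begin{definition}
A \emph{section over} a continuous map $g:Z\to\R^k$ is a function $\sigma:Z\to\bar P$ such that every $q\in Z$ has a neighbourhood on which
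\[\sigma(q')=\sigma(q)\,\lambda_{\nu g(q),\,\nu g(q')} .\]
The map $g$ is \emph{trapped} if there is a section over it which never takes the value $0$.
\end{definition}

Near a point of $Y$ all the relevant labels equal $1$, so sections are just locally constant functions. Near a point of $O$ all indices are outer, so the only section is $0$. Hence a map into $Y$ is trapped, while a map that takes a value in $O$ is not.

\begin{lemma}\label{transport}
Let $Z$ be a compact manifold, possibly with boundary. Let $g:Z\times[0,1]\to\R^k$ be a smooth map such that all the paths $g(q,-)$ are positive. Then every section $\sigma$ over $g|_{Z\times0}$ extends uniquely to a section over $g$. If $\sigma(q,0)=0$, then $\sigma(q,1)=0$.
\end{lemma}

\begin{proof}
By subdividing $[0,1]$ and using uniqueness to glue, we may assume that the image of $g$ lies in a small neighbourhood of one of its points $y$. If $y\notin H$, the claim follows from the description above. If $y\in H$, then $d(z-h_i)=\xi$ at $y$ for every graph through $y$. So we may assume that all these functions $z-h_i$ increase along our paths. Then $\nu g(q,s)$ is nondecreasing in $s$, and by (\ref{cocycle}) the formula
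\[\sigma(q,s)=\sigma(q,0)\,\lambda_{\nu g(q,0),\,\nu g(q,s)}\]
defines a section.

Every extension satisfies this formula. Indeed, fix $q$. The set of $s$ where the formula holds contains $0$, and is open by (\ref{cocycle}). The function $\nu g(q,-)$ is nondecreasing and lower semicontinuous, so for $s>0$ it is constant on some interval $(s-\delta,s]$. Both sides of the formula are constant on that interval. The set is thus closed under increasing limits, and equals $[0,1]$. The last claim follows from the formula.
\end{proof}

\begin{proposition}\label{invariance}
Let $N$ be a closed manifold and let $g_t:N\to\R^k$, $t\in[0,1]$, be a smooth family of maps transverse to $H$. If one $g_t$ is trapped, then all are.
\end{proposition}

\begin{proof}
It is enough to work near a given time $t_0$. Choose a vector field $\zeta$ on $N$, possibly with zeros, such that $\xi(\zeta g_{t_0})>0$ on $g_{t_0}^{-1}(H)$. Let $\theta_s$ be its flow. By compactness, whenever $t$ and $t+c$ are close enough to $t_0$, all the paths
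\[s\longmapsto g_{t+cs}(\theta_s(q)),\qquad s\in[0,1],\]
are positive. Since $\theta_1$ is a diffeomorphism, Lemma \ref{transport} gives a map $T_c$ from sections over $g_t$ to sections over $g_{t+c}$. By uniqueness, $T_0$ is the identity.

Let $\sigma$ be a section over $g_t$, and apply Lemma \ref{transport} twice with $c$ as an additional parameter. We find that $(q,c)\mapsto(T_{-c}T_c\sigma)(q)$ is a section over the map $(q,c)\mapsto g_t(q)$. It is therefore locally constant in $c$, and $T_{-c}T_c\sigma=\sigma$. If $T_c\sigma$ had a zero, then so would $T_{-c}T_c\sigma=\sigma$. Hence $g_{t+c}$ is trapped if $g_t$ is.
\end{proof}

\begin{theorem}\label{rigid1}
If $1\notin PeP$, then $(j^1)_{A_H}$ is not injective on $\pi_0$ for any nonempty closed $M$.
\end{theorem}

\begin{proof}
Embed $S^1\times\R^{m-1}$ in $M$ as an open subset. Let $\varphi:M\to[0,1]$ be a radial bump function of the $\R^{m-1}$-coordinate, with maximum $1$ and with $1/2$ as a regular value. (For $m=1$ it is the characteristic function of a component.) Add to $d\varphi$ a multiple of the angle form of $S^1$, supported in $\{\varphi>1/2\}$, to get a $1$-form $\vartheta$ without zeros on $\{\varphi\geq1/2\}$.

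Put $f_s=y_*+s\varphi\,\partial_z$ for $s\in[0,1]$. Then $f_s^{-1}(H)=\{s\varphi=1/2\}$, so $(f_s,\vartheta\otimes\partial_z)$ is a path of formal solutions. The maps $f_0$ and $f_1$ are solutions, and linear homotopies of the formal derivative join the ends of this path to $j^1f_0$ and $j^1f_1$. The map $f_0$ is trapped, while $f_1$ takes values in $O$. A path of solutions between them could be smoothed, which would contradict Proposition \ref{invariance}.
\end{proof}

\section{Constructing the singularity class}\label{s:sing}

The relation $A_H$ refers to a figure drawn in the target. To get a relation that uses no structure on either manifold, we draw $H$ in a moduli space of singularities instead. We choose the dimensions so that these singularities occur along a curve, and ask the curve of moduli to be transverse to $H$. Two adjustments are needed. We forbid the curve to become singular inside $H$, since otherwise a trapped component could simply disappear. We also allow certain tangencies from the outside, which will make the space of solutions connected when $1\in PeP$.

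Throughout this section
\[d\geq10,\qquad k=d-3,\qquad m=2d+1,\qquad V=\R^{d+3},\]
and $D$ denotes the compact set $H\cup Y\subseteq\R^k$.

\subsection{The definition and a normal form}

Let $\Sigma$ be the manifold of $1$-jets of rank $d+1$. It has codimension $2d$. Where $j^1f\in\Sigma$, the differential has a $d$-dimensional kernel and a $2$-dimensional cokernel. The intrinsic second derivative of $f$ is then a pencil $(Q_1,Q_2)$ of quadratic forms in $d$ variables, defined up to $GL_d\times GL_2$. Its \emph{discriminant} is the binary form $\det(t_1Q_1+t_2Q_2)$ of degree $d$.

A generic set of $d$ points of $\R P^1$ has no projective symmetries. We can therefore fix a small open box $I\subseteq\R^k$ with rational vertices and the following properties. Its sides have pairwise disjoint closures in $(1,\infty)$. Each subset of $\R P^1$ is carried to a set
\[\{\infty,0,1,c_1,\dots,c_k\},\qquad(c_1,\dots,c_k)\in I,\]
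by at most one projective transformation. Let $T$ be the open set of pencils for which such a transformation exists for the roots of the discriminant. Identify $I$ with $\R^k$ by a semialgebraic diffeomorphism defined over $\mathbb Q$. Then $(c_1,\dots,c_k)$ gives a smooth semialgebraic $GL_d\times GL_2$-invariant map $\mu:T\to\R^k$, the \emph{modulus}.

Let $S(f)$ be the set of points where $j^1f\in\Sigma$ and the pencil lies in $T$. Where $j^1f$ is transverse to $\Sigma$, this set is a smooth curve. The first two derivatives $\mu'$, $\mu''$ of the modulus along it are determined, up to reparametrization, by the $3$-jet and the $4$-jet of $f$ respectively. A \emph{tangency} is a point of this curve with $\mu\in H$ and $\xi(\mu')=0$. A tangency is \emph{exterior} if $\mu$ lies in the top patch and $(z\circ\mu)''>0$, or if $\mu$ lies in the bottom patch and $(z\circ\mu)''<0$.

\begin{definition}\label{class}
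The set $A\subseteq J^4_0(\R^m,V)$ consists of the jets of the following three types.
\begin{itemize}
\item[(0)] The rank is less than $d+1$; or it equals $d+1$, and the discriminant vanishes identically or has a real root of multiplicity at least $4$.
\item[(1)] The point lies in $S(f)$, we have $\mu\in D$, and $j^1f$ is not transverse to $\Sigma$.
\item[(2)] The point is a tangency which is not exterior.
\end{itemize}
\end{definition}

This definition uses no coordinates, so $A$ is a singularity class. By quantifier elimination it is semialgebraic and can be computed from $(P,e)$. The next lemma shows that the modulus can be changed freely without moving the singular curve.

\begin{lemma}\label{normal}
Let $f_t$ be a smooth family of maps. Near a point of $S(f_{t_0})$ there are coordinates $(u,x)\in\R^{d+1}\times\R^d$, depending smoothly on $t$, and linear coordinates on $V$ in which
\[f_t(u,x)=\bigl(u,\ b(u,t)+Q_1(x),\ g(u,x,t)\bigr)\]
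with $Q_1$ nondegenerate. Write
\[g(u,x,t)=g(u,0,t)+a(u,t)\cdot x+Q_2(u,t)(x)+O(|x|^3).\]
After shrinking the chart, the following hold.
\begin{itemize}
\item[(a)] The rank is at most $d+1$ exactly on $\{x=0,\ a=0\}$. This set is $S(f_t)$, and the modulus on it is the restriction of $\mu(u,t)=\mu(Q_1,Q_2(u,t))$.
\item[(b)] The map $Q_2\mapsto\mu(Q_1,Q_2)$ is a submersion at each $Q_2(u,t)$. Any compactly supported change of the function $\mu(u,t)$ is induced by a compactly supported change of $g$ which leaves $a$ unchanged.
\end{itemize}
\end{lemma}

\begin{proof}
Choose coordinates on $V$ so that the first $d+1$ components of $f_{t_0}$ form a submersion, and the last two have zero differential at the given point. Arrange that the first of these two gives the member of the pencil with normalized projective coordinate $-1$. This member is nondegenerate. The Morse lemma with parameters gives the stated form, and (a) follows.

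The roots of the discriminant correspond to the eigenvalues of $Q_1^{-1}Q_2$, which are real and distinct. Let $\pi=\pi_{u,t}$ be the projective transformation taking $\infty,0,1,c_1,\dots,c_k$ to these eigenvalues. In a small chart $\pi^{-1}(\infty)$ is close to $-1$, so $\pi$ is finite on the sides of $I$. Given $\tilde c\in I$, keep the eigenlines and replace each eigenvalue $\pi(c_i)$ by $\pi(\tilde c_i)$. The eigenlines are $Q_1$-orthogonal, so this defines a quadratic form $\tilde Q_2$. It depends smoothly on $(u,t,\tilde c)$, has modulus $\tilde c$, and equals $Q_2$ when $\tilde c=c$. This proves the first claim in (b). For the second, add $\chi(x)(\tilde Q_2-Q_2)(x)$ to $g$, where $\chi$ is a bump function equal to $1$ near $0$.
\end{proof}

In these coordinates $j^1f$ is transverse to $\Sigma$ exactly when $d_ua:\R^{d+1}\to\R^d$ is surjective. Call a jet of type (1) \emph{ordinary} if $\mu\in Y$, the map $d_ua$ has rank $d-1$, and the Hessian of $a$ is nondegenerate as a form on $\ker d_ua$ with values in the cokernel. Call a jet of type (2) \emph{ordinary} if, near $\mu$, the set $H$ is the graph of a single smooth $h_i$, and $((z-h_i)\circ\mu)''\neq0$.

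\begin{lemma}\label{codim}
The set $A$ is closed and has codimension $m+1$. Its jets are ordinary, apart from a semialgebraic subset of codimension at least $m+2$.
\end{lemma}

\begin{proof}
The jets of type (0) form a closed set. By Lemma \ref{frontier}, a limit of jets of types (1) and (2) either has type (0), or has its pencil in $T$ and $\mu\in D$. In the latter case it has type (1) or is a tangency. Being exterior is an open condition on tangencies. Hence $A$ is closed.

Jets of rank less than $d+1$ have codimension $3(d+1)$. The other jets of type (0) have codimension at least $2d+3=m+2$, by Lemma \ref{fourfold}.

For the other types we use Lemma \ref{normal}. When the first $d+2$ components of $f$ are fixed, the jet of $g$ is still arbitrary. So the $2$-jets of $a$ and $\mu$ vary independently and submersively, subject to $a=0$ at the point. Non-surjectivity of $d_ua$ has codimension $2$. The pair of conditions $\mu\in H$, $\xi(\mu')=0$ has codimension $2$ as well. Both types therefore have codimension $2d+2=m+1$. The set $H$ has dimension $k-1$, and is locally the graph of a single smooth $h_i$ away from a semialgebraic subset of dimension at most $k-2$. So each way of failing to be ordinary raises the codimension by at least one.
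\end{proof}

\subsection{Removing forbidden points from a homotopy}

We use the following case of Theorem A of \cite{Kupers}.

\begin{theorem}[Kupers]\label{kupers}
Let $A\subseteq J^r_0(\R^m,V)$ be closed and invariant. Suppose that
\begin{itemize}
\item[(H)] for any germ of a solution along the boundary of $S^{m-1}\times[0,1]$, the space of solutions extending it is nonempty and path connected;
\item[(W)] for some solution on $S^{m-1}\times[0,1]$, the maps given by gluing it on along a boundary component are weak equivalences between spaces of solutions with prescribed boundary germs.
\end{itemize}
Then $(j^r)_A$ is a weak homotopy equivalence for every closed $m$-manifold.
\end{theorem}

\begin{theorem}\label{flex2}
If $1\in PeP$, then $(j^4)_A$ is a weak homotopy equivalence for every closed $M$.
\end{theorem}

\begin{proof}
For (W), take an orthogonal projection $S^{m-1}\to V$ and extend it so that it does not depend on the interval coordinate. Its rank is at least $d+2$ everywhere, so it is a solution. Gluing on such a constant collar is a weak equivalence, with inverse given by reparametrizing the interval.

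We turn to (H). Extensions exist by transversality, because $A$ has codimension greater than $m$. Join two of them by a generic path of maps $f_t$ which is constant near the boundary. We require its jet extension, as a map of both the point and $t$, to be transverse to the strata of $A$, to $\Sigma$, and to the sets of $2$-jets with modulus in a given stratum of $H$. Then
\[\mathcal S=\bigcup_tS(f_t)\times\{t\}\]
is a smooth surface carrying the functions $t$ and $\mu$. The critical points of $t$ on $\mathcal S$ are the points where $j^1f_t$ is not transverse to $\Sigma$.

By Lemma \ref{codim} the path meets $A$ at finitely many points, all of them ordinary. Let $q\in\mathcal S$ be one of them and let $X\subseteq\mathcal S$ be a small open disc around it. A compactly supported change of $\mu$ on $X$ extends to one of the function $\mu(u,t)$. By Lemma \ref{normal} it therefore suffices to change $\mu$ on a compact subset of $X$ so that
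\begin{itemize}
\item[$(*)$] $\mu\in O$ at the critical points of $t$, and all tangencies of the level curves of $t$ are exterior.
\end{itemize}

We first choose coordinates $(v,w)$ on $X$ centred at $q$, and a vector field $\zeta$ tangent to the levels of $t$.
\begin{itemize}
\item If $q$ has type (1), it is a nondegenerate critical point of $t$. We may assume that $t-t(q)=\epsilon_1v^2+\epsilon_2w^2$ with $\epsilon_i=\pm1$, and that $\mu(X)\subseteq Y$. Put $\zeta=w(\epsilon_1v\,\partial_w-\epsilon_2w\,\partial_v)$.
\item If $q$ has type (2), take $v=t-t(q)$. By the Morse lemma with a parameter we may assume that $(z-h_i)\circ\mu=\epsilon w^2+\phi(v)$ with $\epsilon=\pm1$. Here $\phi(0)=0$, and $\phi'(0)\neq0$ by transversality. Put $\zeta=\epsilon w\,\partial_w$.
\end{itemize}
In both cases $\zeta$ vanishes exactly on the arc $\gamma=\{w=0\}$. The map $\mu$ has no bad points on $X-\gamma$, and it sends $\gamma-q$ into the complement of $H$. Along each of the two halves of $\gamma-q$, the functions $(t,w)$ are coordinates, and in them $\zeta$ is a positive multiple of $w\,\partial_w$ or of $-w\,\partial_w$. We call the half \emph{repelling} or \emph{attracting} accordingly.

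The sets $Y$ and $O$ are connected, and each of the two patches has $Y$ on one side and $O$ on the other. So there is a smooth path $c:\gamma\to\R^k$ with the following properties:
\begin{itemize}
\item $c=\mu$ outside a compact subset of $\gamma$, and $c(q)\in O$;
\item on each half of $\gamma-q$ the path $c$ meets $H$ at most once;
\item it does so in the top patch if the half is repelling, and in the bottom patch if the half is attracting.
\end{itemize}
Extend $c$ to a smooth map $\mu_1:X\to\R^k$ equal to $\mu$ outside a compact set. Near the points of $c^{-1}(H)$ we take
\[\mu_1(t,w)=c(t)\pm w^2\,\partial_z,\]
with sign $+$ on a repelling half and $-$ on an attracting one. These points are then exterior tangencies. Near them $\zeta(z\circ\mu_1)>0$ off $\gamma$. Near all other points of $\gamma$ the map $\mu_1$ misses $H$.

It follows that the bad set of $\mu_1$ in $X-\gamma$ is compact. We remove it by applying Proposition \ref{positive} to the manifold $X-\gamma$. This changes nothing near $\gamma$, and the resulting map satisfies $(*)$. Doing this for each $q$ gives a path of solutions, which proves (H).
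\end{proof}

\subsection{Trapped circles}

\begin{theorem}\label{rigid2}
If $1\notin PeP$, then $(j^4)_A$ is not injective on $\pi_0$ for any nonempty closed $M$.
\end{theorem}

\begin{proof}
Let $f$ be a solution. It has no jets of type (0), so $S(f)\cap\mu^{-1}(D)$ is compact by Lemma \ref{frontier}. It has none of type (1), so $S(f)$ is a curve near this set. Call a compact component of $S(f)$ an \emph{inner circle} if $\mu$ maps it into $D$. There are finitely many inner circles. On each of them $\mu$ is transverse to $H$, because $\mu$ takes values in $O$ near an exterior tangency. Let $\tau(f)$ be the number of inner circles on which $\mu$ is trapped.

We claim that $\tau$ is constant along a smooth path of solutions $f_t$. Define $\mathcal S$ as in the last proof. The set $\mathcal S\cap\mu^{-1}(D)$ is compact, and near it $t:\mathcal S\to[0,1]$ is a submersion. Each inner circle of $f_{t_0}$ thus continues to a family of circles for $t$ near $t_0$, on which $\mu$ stays transverse to $H$. By Proposition \ref{invariance}, either all circles in this family are trapped or none is. A trapped circle is automatically inner.

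It remains to see that every inner circle at a time near $t_0$ belongs to one of these families. Take a sequence of inner circles at times $t_j\to t_0$. Its set of accumulation points is a nonempty compact subset of $S(f_{t_0})\cap\mu^{-1}(D)$. This set is also open in $S(f_{t_0})$, because a component that meets a product chart of the submersion contains the whole fibre of that chart. It is therefore a union of inner circles, and infinitely many terms of the sequence are continuations of one of them. This proves the claim.

We now construct formally homotopic solutions with different values of $\tau$. As in the proof of Lemma \ref{normal}, choose $Q_1$ and a smooth family of forms $Q_y$, $y\in\R^k$, with $\mu(Q_1,Q_y)=y$. Put
\[a(u)=(u_1^2+u_2^2-1,u_3,\dots,u_{d+1}),\qquad\mu_t(u)=y_*+\tfrac t2(1+u_1)\,\partial_z,\]
and consider the maps
\[(u,x)\longmapsto\bigl(u,\ Q_1(x),\ a(u)\cdot x+Q_{\mu_t(u)}(x)\bigr),\qquad t\in[0,1].\]
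They have rank $d+1$ on the circle $\{x=0,\ a=0\}$ and higher rank elsewhere. Place a neighbourhood of this circle in a chart of $M$. By transversality the map for $t=0$ extends to a solution $f_0$ on $M$. Cutting off $Q_{\mu_t(u)}-Q_{y_*}$ away from the circle, we get a family $f_t$ on $M$. Its jets lie in $A$ at one point only, namely at $u_1=1$ on the circle for $t=1/2$, where the modulus touches the top patch from below. The circle is trapped for $f_0$ and not for $f_1$, and the rest of $S(f_t)$ keeps its modulus. So $\tau(f_1)=\tau(f_0)-1$.

Adding $Cu_2^2\,\partial_z$ to $\mu_t$, with $C$ large, makes the exceptional tangency exterior and does not change the $3$-jet of $f_t$ at that point. Away from that point, the $3$-jet of $f_t$ already excludes membership in $A$ throughout a neighbourhood of the circle. So we may alter the fourth order part of the formal homotopy $j^4f_t$ near the exceptional point, using a bump function, to make it miss $A$. Hence $j^4f_0$ and $j^4f_1$ lie in the same component of the space of formal solutions.
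\end{proof}

\section{The main theorem}\label{s:main}

We now put the pieces together and connect the condition $1\in PeP$ to the word problem.

\begin{theorem}\label{main}
Let $A$ be either the set $A_H$, for any $m\geq1$ and $V=\R^k$ with $k\geq7$, or the singularity class of Definition \ref{class}. It is closed, invariant and semialgebraic of codimension $m+1$, and can be computed from $(P,e)$. For any nonempty closed $m$-manifold $M$ the following are equivalent:
\begin{itemize}
\item[(a)] $1\in PeP$;
\item[(b)] $(j^r)_A$ is a weak homotopy equivalence;
\item[(c)] the homotopy fibres of $(j^r)_A$ are acyclic;
\item[(d)] $(j^r)_A$ is a homology isomorphism;
\item[(e)] $(j^r)_A$ is injective on $\pi_0$.
\end{itemize}
For $A=A_H$ the weak homotopy type of the space of formal solutions does not depend on $(P,e)$.
\end{theorem}

\begin{proof}
Theorems \ref{flex1} and \ref{flex2} give (a)$\Rightarrow$(b). The implications (b)$\Rightarrow$(c)$\Rightarrow$(d)$\Rightarrow$(e) hold for any map. Theorems \ref{rigid1} and \ref{rigid2} give (e)$\Rightarrow$(a). The last claim is Proposition \ref{formal}.
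\end{proof}

\begin{corollary}\label{undecidable}
Fix $M$, $V$ and $r$ as in either case of Theorem \ref{main}. None of the properties (b)--(e) can be decided by an algorithm whose input is a closed invariant semialgebraic set $A$ of codimension $m+1$. In the second case this remains true when the input is restricted to singularity classes.
\end{corollary}

\begin{proof}
We use a variant of Markov's construction \cite{Markov}. By the Novikov--Boone theorem \cite{Novikov,Boone} there is a finitely presented group $G$ with unsolvable word problem. Present it as a monoid, and for a word $w$ put
\[P_w=\langle\,G,u,v,e\mid uv=1,\ uwv=e\,\rangle .\]
If $w=1$ in $G$, then $e=1$.

Suppose that $w\neq1$. We let $P_w$ act from the right on $(G\times\N)\sqcup\{0\}$, fixing $0$. The group $G$ acts by right multiplication on the first factor. The generator $u$ acts by a bijection $G\times\N\to\{1\}\times\N$. The generator $v$ acts by the inverse bijection on $\{1\}\times\N$ and sends everything else to $0$. Then $uv$ is the identity and $uwv$ is the constant map $0$. So every element of $P_weP_w$ acts as this constant map.

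Thus $1\in P_weP_w$ if and only if $w=1$, and an algorithm as in the statement would solve the word problem of $G$.
\end{proof}

We end with two examples. The second shows that the most basic form of the h-principle, which asks only that every formal solution be homotopic to a genuine one, is undecidable too once invariance is dropped.

\begin{example}
The halting problem reduces effectively to the word problem of a suitable $G$. Apply this to a machine that searches for a contradiction in ZFC, and take $d=10$. We obtain a specific singularity class of $4$-jets of maps $\R^{21}\to\R^{13}$ which satisfies the h-principle on $S^{21}$ if and only if ZFC is inconsistent.
\end{example}

\begin{example}
On the torus with coordinates $(s,t)\in S^1\times S^1$, fix two distinct values $t_0,t_1$. Consider the open semialgebraic first order relation on maps $f$ to $\R^7$ which requires
\[\xi(\partial_sf)\neq0\ \text{ on }f^{-1}(H),\qquad f(s,t_0)\in Y,\qquad f(s,t_1)\in O .\]
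Formal solutions always exist: let $f$ depend on $t$ only, and take $\partial_z$ as its formal $s$-derivative. If $1\in PeP$, the proof of Theorem \ref{flex1}, applied away from the circles $t=t_0$ and $t=t_1$, deforms every formal solution to a genuine one. If $1\notin PeP$, there is no genuine solution at all, by Proposition \ref{invariance}.
\end{example}

\begin{question}
The dimensions in Theorem \ref{main} come from our constructions, and we do not claim that they are optimal. Is the h-principle also undecidable for singularity classes of maps between manifolds of equal dimension?
\end{question}

\appendix
\section{Pencils of quadrics}

This appendix proves the two facts about pencils in $d\geq10$ variables that were used in Section \ref{s:sing}. Call a pencil \emph{degenerate} if its discriminant vanishes to order at least $4$ at some point of $\R P^1$. This includes the case where it vanishes identically.

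\begin{lemma}\label{fourfold}
The degenerate pencils form a closed semialgebraic set of codimension at least $3$.
\end{lemma}

\begin{proof}
The point varies in the compact one-dimensional space $\R P^1$. So it is enough to show that the closed condition $\det(Q_1+tQ_2)=O(t^4)$ has codimension at least $4$. Forms $Q_1$ of corank $j$ have codimension $j(j+1)/2$, which settles the case $j\geq3$. For $j=2$, the coefficient of $t^2$ is a nonzero multiple of $\det(Q_2|_{\ker Q_1})$, and this gives a fourth condition.

For $j=1$, write
\[Q_1=\begin{pmatrix}0&0\\0&R\end{pmatrix},\qquad Q_2=\begin{pmatrix}c&b^T\\ b&S\end{pmatrix}\]
with $R$ invertible. Then
\[\det(Q_1+tQ_2)=\det(R+tS)\bigl(tc-t^2\,b^TR^{-1}b+t^3\,b^TR^{-1}SR^{-1}b+O(t^4)\bigr).\]
For $b\neq0$ the three coefficients impose nontrivial conditions on $c$, $b$ and $S$ in turn. The remaining case $b=0$, $c=0$ has codimension $d\geq3$ among the forms $Q_2$.
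\end{proof}

\begin{lemma}\label{frontier}
Suppose that a sequence of pencils in $T$ converges and that their moduli stay in a compact subset of $\R^k$. Then the limit is degenerate or lies in $T$.
\end{lemma}

\begin{proof}
Suppose that the limit is not degenerate. Order the roots of each discriminant by their normalized positions. After passing to a subsequence, the ordered roots converge to the roots $r_1,\dots,r_d\in\R P^1$ of the limiting discriminant, and the moduli converge in $I$. All cross-ratios of four roots then have limits different from $0$, $1$ and $\infty$.

Suppose that $r_i=r_j$ for some $i\neq j$. No root has multiplicity $4$ or more, so at least two of the other $r_l$ differ from $r_i$. The cross-ratio of these four roots tends to $0$, $1$ or $\infty$, a contradiction. Hence the $r_i$ are distinct. Their normalized position is the limit of the moduli, which lies in $I$.
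\end{proof}

\begin{thebibliography}{99}

\bibitem{Ando} Y. Ando, \emph{Smooth maps with singularities of bounded $\mathcal K$-codimensions}, arXiv:0704.0115.

\bibitem{Boone} W. W. Boone, \emph{The word problem}, Ann. of Math. 70 (1959), 207--265.

\bibitem{CKMVW} M. \v Cadek, M. Kr\v c\'al, J. Matou\v sek, L. Vok\v r\'inek and U. Wagner, \emph{Extendability of continuous maps is undecidable}, Discrete Comput. Geom. 51 (2014), 24--66.

\bibitem{CL} A. Chenciner and F. Laudenbach, \emph{Morse 2-jet space and h-principle}, arXiv:0902.3692.

\bibitem{duPlessis} A. du Plessis, \emph{Maps without certain singularities}, Comment. Math. Helv. 50 (1975), 363--382.

\bibitem{EM} Y. Eliashberg and N. Mishachev, \emph{Wrinkling of smooth mappings II. Wrinkling of embeddings and K. Igusa's theorem}, Topology 39 (2000), 711--732.

\bibitem{Gromov} M. Gromov, \emph{Partial Differential Relations}, Springer, 1986.

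\bibitem{Hirsch} M. W. Hirsch, \emph{Immersions of manifolds}, Trans. Amer. Math. Soc. 93 (1959), 242--276.

\bibitem{Igusa} K. Igusa, \emph{Higher singularities of smooth functions are unnecessary}, Ann. of Math. 119 (1984), 1--58.

\bibitem{KS} M. Kashiwara and P. Schapira, \emph{Sheaves on Manifolds}, Springer, 1990.

\bibitem{Kupers} A. Kupers, \emph{Three applications of delooping to h-principles}, Geom. Dedicata 202 (2019), 103--151; arXiv:1701.06788.

\bibitem{MW} F. Manin and S. Weinberger, \emph{Algorithmic aspects of immersibility and embeddability}, arXiv:1812.09413.

\bibitem{Markov} A. A. Markov, \emph{The impossibility of certain algorithms in the theory of associative systems}, Dokl. Akad. Nauk SSSR 77 (1951), 19--20.

\bibitem{Novikov} P. S. Novikov, \emph{On the algorithmic unsolvability of the word problem in group theory}, Trudy Mat. Inst. Steklov. 44 (1955).

\bibitem{Seidel} P. Seidel, \emph{A biased view of symplectic cohomology}, in: Current Developments in Mathematics 2006, International Press, 2008, 211--253.

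\bibitem{Smale} S. Smale, \emph{The classification of immersions of spheres in Euclidean spaces}, Ann. of Math. 69 (1959), 327--344.

\bibitem{Vassiliev} V. A. Vassiliev, \emph{Topology of spaces of functions without compound singularities}, Funct. Anal. Appl. 23 (1989), 277--286.

\bibitem{Vokrinek} L. Vok\v r\'inek, \emph{A generalization of Vassiliev's h-principle}, PhD thesis, 2006; arXiv:0705.0333.

\bibitem{Wegner} G. Wegner, \emph{Eigenschaften der Nerven homologisch-einfacher Familien im $\R^n$}, PhD thesis, G\"ottingen, 1967.

\end{thebibliography}

\end{document}
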